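# A short proof of the annealed asymptotics of the parabolic Anderson model in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng and Xu determined the second-order moment asymptotics of the parabolic Anderson model on hyperbolic space with a regular stationary Gaussian potential. We give a short proof of their theorem for all real $p\ge1$. For the upper bound, the Minkowski and Cauchy–Schwarz inequalities reduce the problem to a single piece of Brownian path whose duration tends to zero. This piece is asymptotically Euclidean, and its contribution is explicit. The lower bound uses one trial function. The proof needs no large deviation principle, no decomposition of space and no heat kernel estimate.

## 1. Introduction

Let $\mathbb H^d$ be the hyperbolic space of curvature $-1$, with distance $\rho$, volume measure $m$, Laplace–Beltrami operator $\Delta$ and base point $o$. Let $\xi$ be a centred stationary Gaussian field on $\mathbb H^d$, with covariance
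$$\langle \xi(x)\xi(y)\rangle=Q(\rho(x,y)).$$
Here $\langle\cdot\rangle$ is expectation with respect to $\xi$. We assume only that, for some $\sigma,\gamma\ge0$,
$$Q(r)=\sigma^2-\gamma^2r^2+o(r^2)\qquad(r\downarrow0).\tag{1}$$
By Kolmogorov's criterion we may take $\xi$ continuous.

Let $W$ be the Brownian motion with generator $\Delta$, independent of $\xi$. Write $\mathbb E_x$ for expectation over $W$ started at $x$. As in [GX], the solution of
$$\partial_tu=\Delta u+\xi u,\qquad u(0,\cdot)=1,$$
is given by the Feynman–Kac formula
$$u(t,x)=\mathbb E_x\exp\Big(\int_0^t\xi(W_s)\,ds\Big).$$

**Theorem 1.** *Assume (1). For every real $p\ge1$,*
$$\lim_{t\to\infty}\frac1{(pt)^{3/2}}\log\Big(e^{-\sigma^2p^2t^2/2}\,\big\langle u(t,o)^p\big\rangle\Big)=-d\gamma .$$

In [GX] the function $Q$ is $C^2$ with $Q'(0)=0$ (see §§2.1 and 2.3 there). Then (1) holds with $\gamma=\sqrt{-Q''(0)/2}$, and Theorem 1 is exactly their main result, [GX, Theorem 2.1]. No decay or sign condition on $Q$ is imposed, and $\gamma=0$ is allowed.

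### Previous results

In $\mathbb R^d$, the leading term $\sigma^2p^2t^2/2$ is due to Carmona and Molchanov [CM]. Gärtner and König [GK] found the second term for a large class of potentials that includes Gaussian ones. The hyperbolic theorem is due to Geng and Xu [GX], and theirs is the only proof of it that I know.

Their proof follows the strategy of [GK] and has these steps:

- a large deviation principle for occupation measures under a varying metric, proved by spectral perturbation theory and the abstract Gärtner–Ellis theorem;
- localisation to a growing ball, using exit time and heat kernel estimates;
- a decomposition of that ball by sphere packings, with a partition of unity and a comparison of Dirichlet eigenvalues;
- identification of the rate function by convex duality, with the value of the resulting variational problem taken from [GK];
- a separate passage from $p=1$ to $p>1$.

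### What is new

The proof in Sections 2–4 uses none of these steps and no result of [GX] or [GK]. It treats all $p\ge1$ at once and computes the constant directly.

The new point is to cut time, rather than space, into about $t^{3/2}$ pieces. Inequality (7) below then turns the long-time upper bound into a short-time limit for Brownian motion, in which the global geometry plays no role. Section 5 records a by-product: the same proof works on every homogeneous Riemannian manifold, without isotropy.

The individual tools are classical. Sub-additivity in time is a standard device for self-intersection functionals; see [C]. The bound of an $L^p$ norm by a lower moment with stronger noise is in the spirit of Lê [L], who uses hypercontractivity where we need only Minkowski's inequality. The lower bound is the Jensen–Peierls trial function argument familiar from random Schrödinger operators [PF]. Lemma 3 is a known variant of Lévy's formula (see [DY] for such identities), and we include its short proof.

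## 2. Preliminaries

Fix $p\ge1$ and write $\|X\|_p=\langle|X|^p\rangle^{1/p}$. For a centred Gaussian variable $X$,
$$\|e^X\|_p=e^{p\langle X^2\rangle/2}.\tag{2}$$
Put
$$F(t)=\log\|u(t,o)\|_p-\tfrac12p\sigma^2t^2,\qquad b=b(t)=\sqrt p\;t^{3/2}.$$
Theorem 1 says that $F(t)/b\to-d\gamma$. We also put
$$V(x,y)=\sigma^2-Q(\rho(x,y))=\tfrac12\big\langle(\xi(x)-\xi(y))^2\big\rangle\ \ge0 .$$

We use the half-space model $\mathbb H^d=\{x\in\mathbb R^d:x_d>0\}$, with $o=e_d=(0,\dots,0,1)$. In this model
$$dm=x_d^{-d}\,dx,\qquad \Delta=x_d^2\sum_{i=1}^d\partial_i^2-(d-2)x_d\,\partial_d,\qquad 2\sinh\frac{\rho(x,y)}2=\frac{|x-y|}{\sqrt{x_dy_d}} .$$
The symbols $|\cdot|$ and $\nabla$ denote the Euclidean norm and gradient. The distance formula and (1) give
$$\varepsilon^{-2}\,V(o+\varepsilon z,\,o+\varepsilon w)\longrightarrow\gamma^2|z-w|^2\qquad(\varepsilon\downarrow0),\tag{3}$$
uniformly for $z,w$ in bounded subsets of $\mathbb R^d$.

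Let $W$ start at $o$, and let $B$ be a standard Brownian motion in $\mathbb R^d$, with $\bar B=\int_0^1B_s\,ds$. Define
$$R_\tau=\frac1\tau\int_0^1\!\!\int_0^1V(W_{\tau r},W_{\tau s})\,dr\,ds\ \ge 0$$
and
$$S=\frac12\int_0^1\!\!\int_0^1|B_r-B_s|^2\,dr\,ds=\int_0^1|B_s-\bar B|^2\,ds .$$

**Lemma 2.** *As $\tau\downarrow0$, $R_\tau$ converges in law to $4\gamma^2S$.*

*Proof.* By the formula for $\Delta$, the process $W$ solves
$$dW_s=W_s^{(d)}\big(\sqrt2\,dB_s-(d-2)e_d\,ds\big).$$
In particular its last coordinate is $W_s^{(d)}=\exp(\sqrt2B^{(d)}_s-(d-1)s)$.

Write $\tau=\varepsilon^2$. By Brownian scaling, $(W_{\tau s})_{s\le1}$ has the law of $(o+\varepsilon Z^\varepsilon_s)_{s\le1}$, where
$$Z_s^\varepsilon=\int_0^sY_r^\varepsilon\big(\sqrt2\,dB_r-(d-2)\varepsilon e_d\,dr\big),\qquad Y_r^\varepsilon=\exp\big(\sqrt2\,\varepsilon B_r^{(d)}-(d-1)\varepsilon^2r\big).$$
Since $\sup_{r\le1}\mathbb E(Y_r^\varepsilon-1)^2\to0$, Doob's inequality gives
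$$\mathbb E\sup_{s\le1}|Z_s^\varepsilon-\sqrt2B_s|^2\to0 .$$
Together with (3), this shows that, in probability,
$$\varepsilon^{-2}\int_0^1\!\!\int_0^1V(o+\varepsilon Z_r^\varepsilon,\,o+\varepsilon Z_s^\varepsilon)\,dr\,ds\longrightarrow2\gamma^2\int_0^1\!\!\int_0^1|B_r-B_s|^2\,dr\,ds=4\gamma^2S.\qquad\square$$

**Lemma 3.** *For $a\ge0$, $\ \mathbb E\,e^{-a^2S/2}=(a/\sinh a)^{d/2}$, with the convention $0/\sinh0=1$.*

*Proof.* The functions $\sqrt2\cos(k\pi s)$, $k\ge1$, form an orthonormal basis of the mean-zero functions in $L^2[0,1]$. Integration by parts gives
$$\int_0^1\sqrt2\cos(k\pi s)\,B_s\,ds=-\frac{N_k}{k\pi},\qquad N_k=\int_0^1\sqrt2\sin(k\pi s)\,dB_s .$$
The functions $\sqrt2\sin(k\pi s)$ are orthonormal, so the $N_k$ are independent standard Gaussian vectors in $\mathbb R^d$. By Parseval's identity, $S=\sum_k|N_k|^2/(k\pi)^2$. Euler's product for $\sinh$ now gives
$$\mathbb E\,e^{-a^2S/2}=\prod_{k\ge1}\Big(1+\frac{a^2}{k^2\pi^2}\Big)^{-d/2}=\Big(\frac a{\sinh a}\Big)^{d/2}.\qquad\square$$

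## 3. The upper bound

Cut $[0,t]$ into $n$ consecutive intervals $I_1,\dots,I_n$ of length $\tau=t/n$, and put
$$X_k=\int_{I_k}\xi(W_s)\,ds .$$
For a fixed path $W$, the $X_k$ are jointly Gaussian and centred. Apply in turn Minkowski's integral inequality, formula (2), and the inequality $(\sum_kX_k)^2\le n\sum_kX_k^2$:
$$\|u(t,o)\|_p\le\mathbb E_o\big\|e^{\sum_kX_k}\big\|_p=\mathbb E_o\exp\Big(\frac p2\Big\langle\Big(\sum_kX_k\Big)^2\Big\rangle\Big)\le\mathbb E_o\prod_{k=1}^n\exp\Big(\frac{pn}2\langle X_k^2\rangle\Big).\tag{4}$$

The variance
$$\langle X_k^2\rangle=\int_{I_k}\!\int_{I_k}Q\big(\rho(W_r,W_s)\big)\,dr\,ds\tag{5}$$
is a function of the $k$-th piece of the path. It does not change when that piece is moved by an isometry. Isometries act transitively and preserve Brownian motion, so the law of $\langle X_1^2\rangle$ does not depend on the starting point of $W$. By the Markov property, $\langle X_1^2\rangle,\dots,\langle X_n^2\rangle$ are therefore independent and identically distributed.

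By (5) we have $\langle X_1^2\rangle=\sigma^2\tau^2-\tau^3R_\tau$. Since $\tau=t/n$ and $b^2=pt^3$, this reads
$$\frac{pn}2\langle X_1^2\rangle=\frac{p\sigma^2t^2}{2n}-\frac{b^2}{2n^2}\,R_{t/n}.\tag{6}$$
Factorising the last expectation in (4) and inserting (6), we obtain, for all $t>0$ and all integers $n\ge1$,
$$\boxed{\,F(t)\le n\log\mathbb E_o\exp\Big(-\frac{b^2}{2n^2}\,R_{t/n}\Big).\,}\tag{7}$$

Fix $T>0$ and choose $n=\lceil b/T\rceil$. As $t\to\infty$, we have $b/n\to T$ and $t/n\to0$. By Lemma 2, the nonnegative variables $(b/n)^2R_{t/n}$ converge in law to $(2\gamma T)^2S$. The function $x\mapsto e^{-x/2}$ is bounded and continuous on $[0,\infty)$. Hence (7) and Lemma 3 give
$$\limsup_{t\to\infty}\frac{F(t)}b\le\frac1T\log\mathbb E\,e^{-(2\gamma T)^2S/2}=\frac d{2T}\log\frac{2\gamma T}{\sinh(2\gamma T)} .\tag{8}$$
Letting $T\to\infty$ yields
$$\limsup_{t\to\infty}F(t)/b\le-d\gamma .$$

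## 4. The lower bound

Let $\varphi\in C_c^\infty(\mathbb H^d)$ satisfy $\varphi\ge0$ and $\int\varphi^2\,dm=1$. Put
$$\mathcal E(\varphi)=-\int\varphi\,\Delta\varphi\,dm=\int x_d^2\,|\nabla\varphi|^2\,dm,$$
$$\mathcal V(\varphi)=\iint V(x,y)\,\varphi(x)^2\varphi(y)^2\,dm(x)\,dm(y).$$

Fix $\xi$ and an open geodesic ball $U$ containing the support of $\varphi$. Let $A=\Delta+\xi$ on $L^2(U,m)$, with Dirichlet boundary condition. Since $\xi$ is bounded on $U$, the operator $A$ is self-adjoint and bounded above. The Feynman–Kac formula on $U$ gives
$$e^{tA}\varphi(x)=\mathbb E_x\Big[e^{\int_0^t\xi(W_s)\,ds}\,\varphi(W_t);\ W([0,t])\subset U\Big]\le(\sup\varphi)\,u(t,x).$$
The spectral measure of $A$ in the unit vector $\varphi$ is a probability measure. Jensen's inequality therefore gives $e^{t(\varphi,A\varphi)}\le(\varphi,e^{tA}\varphi)$, and so
$$\exp\Big(t\int\xi\varphi^2\,dm-t\,\mathcal E(\varphi)\Big)\le(\sup\varphi)\int\varphi(x)\,u(t,x)\,dm(x).$$

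Take $\|\cdot\|_p$ of both sides. On the left, $\int\xi\varphi^2\,dm$ is centred Gaussian with variance $\sigma^2-\mathcal V(\varphi)$, so (2) applies. On the right, use Minkowski's inequality and the identity $\|u(t,x)\|_p=\|u(t,o)\|_p$, which follows from stationarity. The result is
$$F(t)\ge-t\,\mathcal E(\varphi)-\frac{pt^2}2\,\mathcal V(\varphi)-\log\Big((\sup\varphi)\int\varphi\,dm\Big).\tag{9}$$

Now fix $f\in C_c^\infty(\mathbb R^d)$ with $f\ge0$ and $\int f^2\,dz=1$. Put $\varepsilon=(pt)^{-1/4}$, so that
$$t\varepsilon^{-2}=pt^2\varepsilon^2=b .$$
For large $t$, define $\varphi$ by
$$\varphi(o+\varepsilon z)=c_\varepsilon\,\varepsilon^{-d/2}f(z),$$
with $c_\varepsilon>0$ chosen so that $\int\varphi^2\,dm=1$. On the support of $\varphi$ we have $x_d\to1$ uniformly. Hence $c_\varepsilon\to1$, the logarithm in (9) stays bounded, and
$$\varepsilon^2\mathcal E(\varphi)\to\int|\nabla f|^2\,dz .$$
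By (3),
$$\frac{\mathcal V(\varphi)}{2\varepsilon^2}\to\frac{\gamma^2}2\iint|z-w|^2f(z)^2f(w)^2\,dz\,dw=\gamma^2\int|z|^2f^2\,dz-\gamma^2\Big|\int zf^2\,dz\Big|^2 .$$
Thus (9) gives
$$\liminf_{t\to\infty}\frac{F(t)}b\ge-\int_{\mathbb R^d}\big(|\nabla f|^2+\gamma^2|z|^2f^2\big)\,dz .\tag{10}$$

By smooth truncation and normalisation, (10) also holds for the Gaussians
$$f(z)=(\lambda/\pi)^{d/4}e^{-\lambda|z|^2/2},\qquad\lambda>0 .$$
For these the integral equals $\frac d2(\lambda+\gamma^2/\lambda)$. Letting $\lambda\downarrow\gamma$ yields
$$\liminf_{t\to\infty}F(t)/b\ge-d\gamma .$$
Together with Section 3, this proves Theorem 1. $\blacksquare$

## 5. Other homogeneous spaces

This section is not needed for Theorem 1. It shows that the proof uses nothing about $\mathbb H^d$ beyond homogeneity.

Let $M$ be a connected $d$-dimensional Riemannian manifold with a transitive group $G$ of isometries. Such a manifold is complete and has bounded curvature, so its Brownian motion does not explode. Let $\xi$ be a centred Gaussian field on $M$ with $G$-invariant law and variance $\sigma^2$. Suppose that its covariance is $C^2$ near $(o,o)$. Define $u$ as before, and put $V(x,y)=\frac12\langle(\xi(x)-\xi(y))^2\rangle$.

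Work in normal coordinates at $o$. The function $V$ is nonnegative and vanishes on the diagonal. Its second-order Taylor polynomial at $(0,0)$ is therefore a nonnegative quadratic form that vanishes on the diagonal. Such a form depends only on $z-w$. So there is a unique symmetric positive semidefinite matrix $\Gamma$ with
$$\varepsilon^{-2}V(\varepsilon z,\varepsilon w)\longrightarrow|\Gamma(z-w)|^2,\tag{11}$$
uniformly on bounded sets.

**Theorem 4.** *In this setting, for every real $p\ge1$,*
$$\log\big\langle u(t,o)^p\big\rangle=\tfrac12\sigma^2p^2t^2-(\operatorname{tr}\Gamma)\,(pt)^{3/2}+o(t^{3/2}).$$

For $M=\mathbb R^d$ this is the Gaussian formula of [GK]. The theorem also covers all Riemannian symmetric spaces and all connected Lie groups with a left-invariant metric.

*Proof.* Rotate the coordinates so that $\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_d)$. The proofs of (7) and (9) apply unchanged, with isometries taken from $G$ and with $\mathcal E(\varphi)=-\int\varphi\Delta\varphi\,dm$.

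We need the analogue of Lemma 2. Until it leaves a small coordinate ball, $W$ solves
$$dW=\alpha(W)\,dB+\beta(W)\,ds,$$
with smooth coefficients and $\alpha(0)=\sqrt2\,I$. Extend $\alpha$ and $\beta$ to bounded Lipschitz functions on $\mathbb R^d$. After Brownian scaling, the extended equation becomes
$$dZ^\varepsilon=\alpha(\varepsilon Z^\varepsilon)\,dB+\varepsilon\beta(\varepsilon Z^\varepsilon)\,ds,\qquad Z^\varepsilon_0=0 .$$
Boundedness of the coefficients gives $\sup_{s\le1}\mathbb E|Z_s^\varepsilon|^2=O(1)$. The Lipschitz bound and Doob's inequality then give
$$\mathbb E\sup_{s\le1}|Z_s^\varepsilon-\sqrt2B_s|^2=O(\varepsilon^2).$$
In particular, the probability that $W$ leaves the ball before time $\varepsilon^2$ tends to zero. By (11), $R_\tau$ converges in law to $4\sum_i\gamma_i^2S_i$, where the $S_i$ are independent copies of the one-dimensional $S$.

The right side of (8) thus becomes
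$$\frac1{2T}\sum_{i=1}^d\log\frac{2\gamma_iT}{\sinh(2\gamma_iT)},$$
which tends to $-\operatorname{tr}\Gamma$ as $T\to\infty$.

For the lower bound, take $\varphi(\varepsilon z)=c_\varepsilon\varepsilon^{-d/2}f(z)$ in (9). The metric tensor tends to the identity uniformly on the support of $\varphi$. Hence (10) holds with $|\Gamma z|^2$ in place of $\gamma^2|z|^2$. For
$$f(z)=\prod_{i=1}^d(\lambda_i/\pi)^{1/4}e^{-\lambda_iz_i^2/2},$$
the integral equals $\frac12\sum_i(\lambda_i+\gamma_i^2/\lambda_i)$. This tends to $\operatorname{tr}\Gamma$ as $\lambda_i\downarrow\gamma_i$. $\square$

## References

[C] X. Chen, *Random Walk Intersections: Large Deviations and Related Topics*, Mathematical Surveys and Monographs 157, American Mathematical Society, 2010.

[CM] R. A. Carmona and S. A. Molchanov, Stationary parabolic Anderson model and intermittency, *Probab. Theory Related Fields* 102 (1995), 433–453.

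[DY] C. Donati-Martin and M. Yor, On some examples of quadratic functionals of Brownian motion, *Adv. in Appl. Probab.* 25 (1993), 570–584.

[GK] J. Gärtner and W. König, Moment asymptotics for the continuous parabolic Anderson model, *Ann. Appl. Probab.* 10 (2000), 192–217.

[GX] X. Geng and W. Xu, Parabolic Anderson model in the hyperbolic space. Part I: Annealed asymptotics, arXiv:2506.20146, 2025.

[L] K. Lê, A remark on a result of Xia Chen, *Statist. Probab. Lett.* 118 (2016), 124–126; arXiv:1509.08120.

[PF] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators*, Springer, 1992.
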